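\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the compressible Navier--Stokes equations]{A Short Proof of Uniqueness for the Compressible Navier--Stokes Equations with Bounded Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniqueness theorem of Pescatore and Violini \cite{PV} for the two dimensional barotropic compressible Navier--Stokes equations with bounded density, possible vacuum and an arbitrary $C^1$ pressure law. The main new point is to compare particle trajectories in $L^4$, where the viscous dissipation controls them, instead of in $L^2$. The borderline estimates of the original proof then reduce to H\"older's inequality. The same argument proves the theorem in three dimensions.
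\end{abstract}
\maketitle

\section{Introduction}
On the torus $\T=\mathbb R^d/\mathbb Z^d$, $d\in\{2,3\}$, we study the system
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla P(\rho)=\cL u,
\end{cases}
\qquad \cL:=\mu\Delta+(\lambda+\mu)\nabla\dive,
\end{equation}
with $\mu>0$ and $\nu:=\lambda+2\mu>0$. The only assumptions on the pressure are
\begin{equation}\label{eq:pressure}
P\in C^1([0,\infty)),\qquad P(0)=0.
\end{equation}

Global weak solutions of finite energy were constructed by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. The classical weak--strong uniqueness theorems \cite{Germain,FJN} compare them with a solution whose density is regular. For discontinuous densities, Hoff \cite{Hoff95,Hoff06} developed an existence theory and obtained uniqueness when the pressure is linear and the velocity is Lipschitz. Nonlinear pressures were treated in \cite{DFP,LZ} under a striated regularity assumption on the density.

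Here the density is only bounded, and it may vanish. The data satisfy
\begin{equation}\label{eq:data}
0\le\rho_0\in L^\infty(\T),\qquad \int_{\T}\rho_0\,dx=1,\qquad u_0\in L^2(\T).
\end{equation}
We use the solution class of \cite{PV}. Let $\PP$ be the Leray projector, let $h(\rho):=\rho\int_1^\rho P(r)r^{-2}\,dr$ with $h(0):=0$, and let
\[
\cB(f,g):=\mu\int_{\T}\nabla\PP f:\nabla\PP g\,dx+\nu\int_{\T}\dive f\,\dive g\,dx
\]
be the bilinear form of $-\cL$.

\begin{definition}\label{def:solution}
A \emph{solution} with data \eqref{eq:data} is a distributional solution $(\rho,u)$ of \eqref{eq:NS} such that, for all $T>0$ and $p<\infty$,
\begin{gather*}
0\le\rho\in L^\infty((0,T)\times\T)\cap C([0,T];L^p),\qquad \sqrt\rho\,u\in C([0,T];L^2),\\
\nabla u\in L^2(0,T;L^2),\qquad \dive u\in L^1(0,T;L^\infty),
\end{gather*}
the pair $(\rho,\sqrt\rho\,u)$ equals $(\rho_0,\sqrt{\rho_0}\,u_0)$ at $t=0$, and
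\begin{equation}\label{eq:energy}
E(t)+\int_0^t\cB(u,u)\,ds=E(0)\quad\text{for all }t\ge0,\qquad E:=\int_{\T}\Bigl(\frac12\rho|u|^2+h(\rho)\Bigr)dx .
\end{equation}
It is a \emph{Danchin--Mucha solution} if moreover $\dot u:=\partial_tu+u\cdot\nabla u$ is a locally integrable function for $t>0$ and, for all $T>0$,
\begin{equation}\label{eq:DM}
u\in L^\infty(0,T;H^1),\qquad \sqrt\rho\,\dot u,\ \sqrt t\,\nabla\dot u\in L^2(0,T;L^2).
\end{equation}
\end{definition}

Danchin and Mucha \cite{DM} constructed such solutions on $\mathbb T^2$, globally in time, when $\nu$ is large, $u_0\in H^1$ and $\|\dive u_0\|_{L^2}=O(\nu^{-1/2})$, for a class of pressures containing $a\rho^\gamma$ with $a>0$ and $\gamma\ge1$. They proved uniqueness for linear pressures, and conjectured it in dimensions two and three for strictly increasing convex ones. Pescatore and Violini settled the two dimensional case by proving the following theorem for $d=2$ \cite[Theorem 1.2]{PV}.

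\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and assume \eqref{eq:pressure}. If $(\rho_1,u_1)$ is a solution and $(\rho_2,u_2)$ is a Danchin--Mucha solution with the same data \eqref{eq:data}, then $(\rho_1,u_1)=(\rho_2,u_2)$ almost everywhere in $(0,\infty)\times\T$.
\end{theorem}

\begin{remark}
We add two comments.
\begin{itemize}
\item[(i)] No result of \cite{PV} or \cite{DM} is used in the proof. Apart from the Sobolev and Poincar\'e inequalities, we rely only on the three classical facts stated in Section \ref{sec:notation}.
\item[(ii)] The case $d=3$ appears to be new and needs no additional argument. The proof takes place on an arbitrary interval $[0,T]$, so it also covers solutions that exist only locally in time.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
For the two solutions of Theorem \ref{thm:main} we write
\[
P_i:=P(\rho_i),\quad G_i:=\nu\dive u_i-P_i,\quad \delta\rho:=\rho_1-\rho_2,\quad \delta u:=u_1-u_2,\quad D_1:=\partial_t+u_1\cdot\nabla,
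\]
and we denote by $X_i$ the flow of $u_i$.

\medskip
\noindent\emph{What is taken from earlier work.}
An energy estimate for $\delta u$ requires $P_1-P_2$ in $L^2$, and this norm is not controlled by the distance between the flows. We use the remedy found in \cite{PV}. One carries $P_2$ from the second flow to the first, which gives an intermediate pressure $\widetilde P$. The part $P_1-\widetilde P$ is controlled in $L^2$ by the difference of the Jacobians. The part $\widetilde P-P_2$ is removed from the momentum equation by a gradient corrector $z$, and one estimates $w=\delta u-z$. These objects, and the identity \eqref{eq:commutator} below, are due to \cite{PV}.

The construction rests on the effective flux \cite{Hoff95,Lions}, the effective velocity \cite{Haspot}, and the comparison of flows in \cite{Loeper,CDL}. Time weighted estimates of $\delta\rho$ by duality appear in \cite{DM,HSWZ}, and $W^{-1,p}$ stability of the density is used for incompressible flows in \cite{CSV}.

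\medskip
\noindent\emph{What is changed.}
In \cite{PV} the displacement $X_1-X_2$ is measured in $L^2(\rho_0\,d\xi)$, the norm that matches the kinetic energy. Two terms then just fail to be bounded by it, namely $\int\delta\rho\,\dot u_2\cdot w$ and $G_2(X_1)-G_2(X_2)$. They are estimated by tracking the growth of the Sobolev and Calder\'on--Zygmund constants in $L^q$ and optimizing in $q$. This loses the powers $1/2$ and $3/2$ of a logarithm. The second loss violates Osgood's condition, and has to be repaired with a logarithmically weighted functional.

However, the dissipation controls $w$ in $L^2_tH^1_x\subset L^2_tL^4_x$, so the displacement can be measured in $L^4$. This has three consequences.
\begin{enumerate}
\item Both terms above are bounded by H\"older's inequality, with no loss. Displacement and compression can therefore be merged into a single distance $\ell$.
\item The corrector is small in $L^4$, so its commutator with the transport can be taken along the \emph{weak} velocity, for which only $\nabla u_1\in L^2$ is known. One equation for $z$ replaces the comparison of two pressure potentials along two different flows.
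\item The only logarithm left is the log-Lipschitz modulus of $u_2$. Osgood's argument applies to $\|\sqrt{\rho_1}w\|_{L^2}^2+\kappa\ell^2/t$, with a constant $\kappa>0$, on all of $[0,T]$. No smallness condition or continuation step is needed.
\end{enumerate}

\subsection{Notation and conventions}\label{sec:notation}
We fix $T>0$ and take $t\in(0,T)$. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $T$, $\mu$, $\nu$, $P$ and the norms of the two solutions on $[0,T]$, but not on $t$. Integrals are over $\T$, we abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\T)}$, and $\bar f$ is the mean of $f$. Functions on $\T$ are regarded as periodic functions on $\mathbb R^d$. Repeated indices are summed. We set
\[
\cR f:=\nabla\Delta^{-1}(f-\bar f),\qquad \cQ:=\cR\dive=I-\PP,\qquad \omega(r):=r\log(e+1/r),\quad\omega(0):=0 .
\]
The function $\omega$ is increasing, $\omega(r)/r$ is decreasing and at least $1$, and $\int_0^1dr/\omega(r)=\infty$.

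By Lemma \ref{lem:poincare}, both velocities belong to $L^2(0,T;H^1)$, and
\begin{equation}\label{eq:A}
A(t):=1+\|u_1\|_{H^1}+\|\sqrt{\rho_2}\,\dot u_2\|_2+\sqrt t\,\|\dot u_2\|_{H^1}\quad\text{belongs to }L^2(0,T).
\end{equation}
We use the embeddings $H^1\subset L^6\subset L^4$ and $W^{1,4}\subset L^\infty$, and the following facts.

\begin{itemize}
\item[(F1)] \emph{Flows} \cite{DL,AC}. Let $u\in L^1(0,T;W^{1,1})$ with $\dive u\in L^1(0,T;L^\infty)$, and let $\rho\in C([0,T];L^1)$ be a bounded solution of the continuity equation with $\rho(0)=\rho_0$. There is a measurable $\mathbb R^d$-valued map $X$ with $X(t,\xi)=\xi+\int_0^tu(s,X(s,\xi))\,ds$ for almost every $\xi$. The function $\theta(t,\xi):=\int_0^t\dive u(s,X(s,\xi))\,ds$ is bounded and, at every time,
\[
\int f\,dx=\int f(X)\,e^{\theta}\,d\xi\quad\text{for all }f\in L^1,\qquad \rho(X)=\rho_0e^{-\theta}.
\]
\item[(F2)] \emph{Singular integrals} \cite{Stein}, \cite[Chapter 2]{BCD}. The operators $\nabla\cR$, $\cQ$ and $\PP$ are bounded on $L^p$ for $1<p<\infty$, and $|\cR f(x)-\cR f(y)|\lesssim\|f\|_\infty\,\omega(|x-y|)$.
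\item[(F3)] \emph{Maximal functions} \cite[Appendix A]{CDL}. If $f\in W^{1,q}$ with $1<q<\infty$, there is $M\in L^q$ with $\|M\|_q\lesssim\|\nabla f\|_q$ such that $|f(x)-f(y)|\le|x-y|\,(M(x)+M(y))$ for all $x,y$ outside a null set.
\end{itemize}

\subsection{AI declaration}
This paper, including its proofs, was written by a large language model.

\subsection{Organization of the paper}
Section \ref{sec:pressure} estimates the pressure difference and the distance $\ell$. Section \ref{sec:energy} proves the relative energy estimate, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Appendix \ref{sec:appendix} contains two standard lemmas, which do not depend on the other sections.

\section{Pressure estimates}\label{sec:pressure}
Let $X_i$ and $\theta_i$ be given by (F1) for $(\rho_i,u_i)$. For a function $g$ of the label $\xi$, define its push-forward $\cT_ig$ by
\[
\int(\cT_ig)\,\varphi\,dx=\int g\,\varphi(X_i)\,d\xi\qquad\text{for all }\varphi\in L^\infty.
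\]
Since $\theta_i$ is bounded, composition with $X_i$ is bounded on $L^p$ for $1\le p\le\infty$, uniformly in time. By duality the same holds for $\cT_i$. Moreover, (F1) gives
\[
\rho_i=\cT_i\rho_0,\qquad P_i=\cT_im_i,\qquad\text{where } m_i:=e^{\theta_i}P(\rho_0e^{-\theta_i}).
\]
Following \cite{PV}, we put
\[
\widetilde P:=\cT_1m_2,\qquad z:=\nu^{-1}\cR(\widetilde P-P_2),\qquad w:=\delta u-z .
\]
The function $\widetilde P-P_2=\cT_1m_2-\cT_2m_2$ is bounded and has zero mean. Hence
\begin{equation}\label{eq:divz}
\nu\dive z=\widetilde P-P_2,\qquad z\in L^\infty(0,T;W^{1,4}),\qquad w\in L^2(0,T;H^1).
\end{equation}
We measure the distance between the two flows by
\[
\ell(t):=\|X_1-X_2\|_4+\|\theta_1-\theta_2\|_2 .
\]

\begin{lemma}\label{lem:pressure}
For almost every $t$ and for $(q,r)\in\{(4/3,1),(4,2)\}$,
\begin{gather}
\|f(X_1)-f(X_2)\|_r\lesssim\ell\,\|\nabla f\|_q\qquad\text{for all }f\in W^{1,q},\label{eq:composition}\\
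\|z\|_4+\|P_1-\widetilde P\|_2+\|P_1(X_1)-P_2(X_2)\|_2\lesssim\ell.\label{eq:small}
\end{gather}
Furthermore, $\partial_tz\in L^2(0,T;L^2)$ and
\begin{equation}\label{eq:dtz}
\partial_tz+\cQ(u_1\dive z)=-\nu^{-1}\cQ(P_2\,\delta u)+S,\qquad\text{with }\|S\|_{4/3}\lesssim\ell .
\end{equation}
\end{lemma}

\begin{proof}
Since $1/r=1/4+1/q$, estimate \eqref{eq:composition} follows from (F3) and H\"older's inequality. To dualize it, take a vector field $\psi\in L^q$ and set $f:=-\Delta^{-1}\dive\psi$, so that $\nabla f=-\cQ\psi$. Then
\[
\Bigl|\int\cR(\cT_1g-\cT_2g)\cdot\psi\,dx\Bigr|=\Bigl|\int g\,\bigl(f(X_1)-f(X_2)\bigr)\,d\xi\Bigr|\lesssim\ell\,\|g\|_{r'}\|\psi\|_q,
\]
where $r'$ is the exponent conjugate to $r$. The two choices of $(q,r)$ give
\begin{equation}\label{eq:dual}
\|\cR(\cT_1g-\cT_2g)\|_4\lesssim\ell\,\|g\|_\infty,\qquad \|\cR(\cT_1g-\cT_2g)\|_{4/3}\lesssim\ell\,\|g\|_2 .
\end{equation}

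The maps $\theta\mapsto P(\rho_0e^{-\theta})$ and $\theta\mapsto e^\theta P(\rho_0e^{-\theta})$ are bounded and Lipschitz on bounded intervals, uniformly in $\xi$. Therefore
\[
|m_2|\lesssim1,\qquad |m_1-m_2|+|P_1(X_1)-P_2(X_2)|\lesssim|\theta_1-\theta_2|,\qquad |\partial_tm_2|\lesssim|\dive u_2(X_2)|.
\]
Now \eqref{eq:small} follows from \eqref{eq:dual} with $g=m_2$ and from $P_1-\widetilde P=\cT_1(m_1-m_2)$.

For smooth $\varphi=\varphi(x)$, differentiate $\int(\widetilde P-P_2)\varphi\,dx=\int m_2\,(\varphi(X_1)-\varphi(X_2))\,d\xi$ in time. We obtain, in the sense of distributions,
\[
\partial_t(\widetilde P-P_2)+\dive(\widetilde Pu_1-P_2u_2)=(\cT_1-\cT_2)\,\partial_tm_2 .
\]
By \eqref{eq:divz}, $\widetilde Pu_1-P_2u_2=\nu u_1\dive z+P_2\,\delta u$. Applying $\nu^{-1}\cR$ gives the equation in \eqref{eq:dtz}, with $S:=\nu^{-1}\cR(\cT_1-\cT_2)\partial_tm_2$. Since $\|\partial_tm_2\|_2\lesssim\|\nabla u_2\|_2\lesssim1$, the bound on $S$ follows from \eqref{eq:dual}. Finally, $S$, $u_1\dive z$ and $P_2\,\delta u$ all lie in $L^2(0,T;L^2)$, and hence so does $\partial_tz$.
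\end{proof}

\begin{lemma}\label{lem:flow}
The function $\ell$ is absolutely continuous on $[0,T]$, it satisfies $\ell(t)=o(\sqrt t)$ as $t\downarrow0$, and for almost every $t$
\begin{equation}\label{eq:flow}
\ell'\lesssim\|w\|_{H^1}+t^{-3/8}A\,\omega(\ell).
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell(0)=0$ and, by Minkowski's inequality, $|\ell(t)-\ell(s)|\le\int_s^t(V_1+V_2)\,d\tau$ for $s<t$, where
\[
V_1:=\|u_1(X_1)-u_2(X_2)\|_4,\qquad V_2:=\|\dive u_1(X_1)-\dive u_2(X_2)\|_2 .
\]
As $V_1+V_2\lesssim\|u_1\|_{H^1}+\|u_2\|_{H^1}\in L^2(0,T)$, the first two claims follow. It remains to bound $V_1$ and $V_2$. By \eqref{eq:divz} we have $G_1-G_2=\nu\dive w-(P_1-\widetilde P)$, so
\begin{align*}
u_1(X_1)-u_2(X_2)&=(w+z)(X_1)+\bigl[u_2(X_1)-u_2(X_2)\bigr],\\
\nu\bigl(\dive u_1(X_1)-\dive u_2(X_2)\bigr)&=(\nu\dive w-P_1+\widetilde P)(X_1)\\
&\quad+\bigl[P_1(X_1)-P_2(X_2)\bigr]+\bigl[G_2(X_1)-G_2(X_2)\bigr].
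\end{align*}
Lemma \ref{lem:pressure} and the bounds \eqref{eq:u2} on $u_2$ and $G_2$ give
\[
V_1\lesssim\|w\|_{H^1}+\ell+t^{-3/8}A\,\bigl\|\omega(|X_1-X_2|)\bigr\|_4,\qquad V_2\lesssim\|w\|_{H^1}+\ell+t^{-3/8}A\,\ell .
\]
If $\ell>0$, the monotonicity of $\omega(r)$ and of $\omega(r)/r$ yields $\omega(r)\le(1+r/\ell)\,\omega(\ell)$ for all $r\ge0$. Thus $\|\omega(|X_1-X_2|)\|_4\le2\omega(\ell)$, and this is trivially true if $\ell=0$. Since $\ell\le\omega(\ell)$ and $1\lesssim t^{-3/8}A$, we obtain \eqref{eq:flow}.
\end{proof}

\section{Relative energy}\label{sec:energy}
We now estimate $K(t):=\|\sqrt{\rho_1}\,w\|_2^2$. The term containing the material derivative of $z$ is treated separately, in Lemma \ref{lem:corrector}.

\begin{lemma}\label{lem:energy}
After modification on a null set, $K$ is locally absolutely continuous on $(0,T]$ and tends to $0$ as $t\downarrow0$. For almost every $t$,
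\begin{equation}\label{eq:relative}
\tfrac12K'+\cB(w,w)=\cG_1+\cG_2,
\end{equation}
where
\[
\cG_1:=\int(P_1-\widetilde P)\dive w-\int\delta\rho\,\dot u_2\cdot w-\int\rho_1(\delta u\cdot\nabla u_2)\cdot w,\qquad
\cG_2:=-\int\rho_1D_1z\cdot w .
\]
Moreover, $|\cG_1|\lesssim A\,\|w\|_{H^1}\bigl(\sqrt K+\ell/\sqrt t\bigr)$.
\end{lemma}

\begin{proof}
Let $v:=u_2+z$, so that $w=u_1-v$. By \eqref{eq:divz} and Lemmas \ref{lem:pressure} and \ref{lem:elliptic},
\begin{equation}\label{eq:v}
v\in L^2(s,T;W^{1,4})\cap H^1(s,T;L^2)\qquad\text{for every }s\in(0,T).
\end{equation}
We claim that the following identities hold in $\mathcal D'(0,T)$:
\begin{align*}
\frac{d}{dt}\int\tfrac12\rho_1|u_1|^2&=-\cB(u_1,u_1)+\int P_1\dive u_1,\\
\frac{d}{dt}\int\rho_1u_1\cdot v&=-\cB(u_1,v)+\int P_1\dive v+\int\rho_1u_1\cdot D_1v,\\
\frac{d}{dt}\int\tfrac12\rho_1|v|^2&=\int\rho_1v\cdot D_1v .
\end{align*}
The first is \eqref{eq:energy}, because (F1) and $\partial_\theta[e^\theta h(\rho_0e^{-\theta})]=-e^\theta P(\rho_0e^{-\theta})$ give
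\[
\frac{d}{dt}\int h(\rho_1)\,dx=\frac{d}{dt}\int e^{\theta_1}h(\rho_0e^{-\theta_1})\,d\xi=-\int m_1\dive u_1(X_1)\,d\xi=-\int P_1\dive u_1\,dx .
\]
For smooth $v$, the other two are the momentum equation tested with $v$ and the continuity equation tested with $|v|^2/2$. They extend to the class \eqref{eq:v} by mollification. Indeed, $\rho_1$ and $P_1$ are bounded, $\rho_1u_1\in L^\infty_tL^2_x$ and $u_1\in L^2_tH^1_x\subset L^2_tL^4_x$, so every term is continuous in $v$ for the norm of \eqref{eq:v}, with values in $L^1(s,T)$. In particular, the two trilinear terms are at most $\|\rho_1u_1\|_2(\|u_1\|_4+\|v\|_4)\|\nabla v\|_4$.

Subtracting the second identity from the sum of the other two, we find that $K$ is locally absolutely continuous on $(0,T]$, with
\[
\tfrac12K'+\cB(u_1,w)=\int P_1\dive w-\int\rho_1D_1v\cdot w .
\]
On the other hand, $\cL u_2=\nabla P_2+\rho_2\dot u_2$ by Lemma \ref{lem:elliptic}, and $\cL z=\nu\nabla\dive z=\nabla(\widetilde P-P_2)$ because $z$ is a gradient. Hence
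\[
\cB(v,w)=\int\widetilde P\dive w-\int\rho_2\dot u_2\cdot w .
\]
The difference of the last two equalities is \eqref{eq:relative}, since $D_1v=\dot u_2+\delta u\cdot\nabla u_2+D_1z$.

For the behavior at $t=0$, we use $|\sqrt{\rho_1}-\sqrt{\rho_2}|^2\le|\delta\rho|$, the bound $\|u_2\|_4\lesssim1$ and \eqref{eq:small}:
\[
\sqrt K\lesssim\|\sqrt{\rho_1}\,u_1-\sqrt{\rho_2}\,u_2\|_2+\|\delta\rho\|_2^{1/2}+\ell .
\]
The right hand side tends to $0$ as $t\downarrow0$, by Definition \ref{def:solution} and Lemma \ref{lem:flow}.

Finally, \eqref{eq:composition}, \eqref{eq:small} and \eqref{eq:u2} bound the three terms of $\cG_1$:
\begin{align*}
\Bigl|\int(P_1-\widetilde P)\dive w\Bigr|&\lesssim\ell\,\|w\|_{H^1},\\
\Bigl|\int\delta\rho\,\dot u_2\cdot w\Bigr|&=\Bigl|\int\rho_0\bigl[(\dot u_2\cdot w)(X_1)-(\dot u_2\cdot w)(X_2)\bigr]d\xi\Bigr|\\
&\lesssim\ell\,\|\nabla(\dot u_2\cdot w)\|_{4/3}\lesssim\ell\,\|\dot u_2\|_{H^1}\|w\|_{H^1}\le\frac{\ell}{\sqrt t}\,A\,\|w\|_{H^1},\\
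\Bigl|\int\rho_1(\delta u\cdot\nabla u_2)\cdot w\Bigr|&\lesssim\|\sqrt{\rho_1}\,(w+z)\|_2\|\nabla u_2\|_4\|w\|_4\lesssim(\sqrt K+\ell)\,A\,\|w\|_{H^1}.
\end{align*}
Since $\ell\lesssim\ell/\sqrt t$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:corrector}
For almost every $t$ we have $|\cG_2|\lesssim A\,\|w\|_{H^1}\bigl(\sqrt K+\ell\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dtz},
\[
D_1z=\mathcal C+S-\nu^{-1}\cQ(P_2\,\delta u),\qquad \mathcal C:=u_1\cdot\nabla z-\cQ(u_1\dive z).
\]
The derivatives in $\mathcal C$ can be moved onto $u_1$, as in \cite[Section 3]{PV}:
\begin{equation}\label{eq:commutator}
\mathcal C=\PP(u_1\cdot\nabla z)+\cQ(u_1\cdot\nabla z-u_1\dive z)=-\PP(z^j\nabla u_1^j)+\cQ(z\cdot\nabla u_1-z\dive u_1).
\end{equation}
To check the second equality, note that $u_1\cdot\nabla z+z^j\nabla u_1^j=\nabla(u_1\cdot z)$ because $z$ is a gradient, and that $\PP$ annihilates gradients. The two arguments of $\cQ$ differ by the field with components $\partial_j(u_1^jz^k-z^ju_1^k)$. This field is divergence free by antisymmetry, so $\cQ$ annihilates it. The product rule applies because $u_1\in H^1$ and $z\in W^{1,4}$.

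From \eqref{eq:commutator}, (F2) and Lemma \ref{lem:pressure} we get
\[
\|\mathcal C+S\|_{4/3}\lesssim\|\nabla u_1\|_2\|z\|_4+\ell\lesssim A\ell,\qquad \|\cQ(P_2\,\delta u)\|_2\lesssim\|w\|_2+\ell .
\]
Hence $|\cG_2|\lesssim A\ell\,\|w\|_4+\sqrt K\,(\|w\|_2+\ell)$. The claim follows, since $\sqrt K+\|w\|_4\lesssim\|w\|_{H^1}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Set $y(t):=\ell(t)^2/t$. By Lemmas \ref{lem:flow} and \ref{lem:energy}, the functions $K$ and $y$ are locally absolutely continuous on $(0,T]$ and tend to $0$ as $t\downarrow0$.

\underline{\textit{Step 1.}}
We have $\cB(w,w)\ge\min(\mu,\nu)\|\nabla w\|_2^2$, so Lemma \ref{lem:poincare} gives $\|w\|_{H^1}^2\lesssim\cB(w,w)+K$. By Lemmas \ref{lem:energy} and \ref{lem:corrector} and Young's inequality, there is $c>0$ such that
\begin{equation}\label{eq:K}
K'+2c\,\|w\|_{H^1}^2\le CA^2(K+y).
\end{equation}

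\underline{\textit{Step 2.}}
By Lemma \ref{lem:flow},
\[
y'=\frac{2\ell\ell'}{t}-\frac{\ell^2}{t^2}\le\Bigl(C\,\|w\|_{H^1}\frac{\ell}{t}-\frac{\ell^2}{t^2}\Bigr)+C\,t^{-3/8}A\,\frac{\ell\,\omega(\ell)}{t}.
\]
The bracket is at most $C_1\|w\|_{H^1}^2$, with $C_1:=C^2/4$. Where $\ell>0$, we have $1/\ell=(ty)^{-1/2}\le1/t+1/y$, and therefore
\[
\log(e+1/\ell)\le\log(e+1/t)+\log(e+1/y)\le2\log(e+1/t)\log(e+1/y).
\]
Thus $\ell\,\omega(\ell)/t\le2\log(e+1/t)\,\omega(y)$, which is also true where $\ell=0$. We conclude that
\begin{equation}\label{eq:y}
y'\le C_1\|w\|_{H^1}^2+C\,t^{-3/8}\log(e+1/t)\,A\,\omega(y).
\end{equation}

\underline{\textit{Step 3.}}
Choose $\kappa\in(0,1]$ with $\kappa C_1\le c$, and let $F:=K+\kappa y$. Then $K+y\le\omega(F)/\kappa$ and $\kappa\,\omega(y)\le\omega(\kappa y)\le\omega(F)$. Adding $\kappa$ times \eqref{eq:y} to \eqref{eq:K} gives
\begin{equation}\label{eq:osgood}
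F'+c\,\|w\|_{H^1}^2\le C\,\Theta\,\omega(F),\qquad \Theta:=A^2+t^{-3/4}\log^2(e+1/t).
\end{equation}
By \eqref{eq:A}, $\Theta\in L^1(0,T)$. Divide \eqref{eq:osgood} by $\varepsilon+\omega(F)$, with $\varepsilon>0$, and integrate in time. Since $F(0+)=0$,
\[
\int_0^{F(t)}\frac{dr}{\varepsilon+\omega(r)}\le C\int_0^T\Theta\,ds\qquad\text{for all }t\in(0,T].
\]
If $F(t)$ were positive, the left hand side would diverge as $\varepsilon\downarrow0$. Hence $F\equiv0$. This gives $\ell\equiv0$ and, by \eqref{eq:osgood}, $w=0$.

From $\ell\equiv0$ we get $X_1=X_2$, so that $\rho_1=\cT_1\rho_0=\cT_2\rho_0=\rho_2$ and $z=0$. Therefore $\delta u=w+z=0$ on $(0,T)\times\T$. As $T$ is arbitrary, Theorem \ref{thm:main} is proved.\qed

\appendix
\section{Auxiliary estimates}\label{sec:appendix}
Both lemmas below are well known, see for instance \cite{DM,PV}. We prove them in the form used above.

\begin{lemma}\label{lem:poincare}
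For $i=1,2$ and $f\in H^1$ we have $\|f\|_{H^1}\lesssim\|\nabla f\|_2+\|\sqrt{\rho_i}\,f\|_2$.
\end{lemma}

\begin{proof}
The continuity equation preserves $\int\rho_i=1$. Hence
\[
|\bar f|=\Bigl|\int\rho_if-\int\rho_i(f-\bar f)\Bigr|\le\|\sqrt{\rho_i}\,f\|_2+\|\rho_i\|_2\|f-\bar f\|_2,
\]
and the claim follows from $\|f-\bar f\|_2\lesssim\|\nabla f\|_2$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
For almost every $t$ we have $\cL u_2=\nabla P_2+\rho_2\dot u_2$ and
\begin{equation}\label{eq:u2}
\|\nabla u_2\|_4\lesssim A,\qquad \|\nabla G_2\|_4\lesssim t^{-3/8}A,\qquad |u_2(x)-u_2(x')|\lesssim t^{-3/8}A\,\omega(|x-x'|).
\end{equation}
Moreover, $\partial_tu_2\in L^2(s,T;L^2)$ for every $s\in(0,T)$.
\end{lemma}

\begin{proof}
The function $\partial_tu_2=\dot u_2-u_2\cdot\nabla u_2$ is integrable on $(s,T)\times\T$. Also $\rho_2$ is bounded, and $\nabla u_2$ and $\rho_2u_2$ are square integrable. By mollification we may therefore test the continuity equation with $u_2\cdot\varphi$, for $\varphi\in C_c^\infty((0,T)\times\T;\mathbb R^d)$. This gives $\partial_t(\rho_2u_2)+\dive(\rho_2u_2\otimes u_2)=\rho_2\dot u_2$, which proves the first claim.

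It follows that $U:=u_2-\nu^{-1}\cR P_2$ solves $\cL U=\rho_2\dot u_2$. Since $\cL=\mu\Delta\PP+\nu\Delta\cQ$, this means $\Delta U=(\mu^{-1}\PP+\nu^{-1}\cQ)(\rho_2\dot u_2)$. By (F2) and interpolation,
\begin{gather*}
\|\nabla U\|_{H^1}\lesssim\|\rho_2\dot u_2\|_2\lesssim A,\\
\|\nabla U\|_{W^{1,4}}\lesssim\|\rho_2\dot u_2\|_4\lesssim\|\rho_2\dot u_2\|_2^{1/4}\|\dot u_2\|_6^{3/4}\lesssim t^{-3/8}A .
\end{gather*}
Now $u_2=U+\nu^{-1}\cR P_2$ and $G_2=\nu\dive U-\bar P_2$, with $P_2$ bounded. So \eqref{eq:u2} follows from (F2) and the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$. Finally, $\|\partial_tu_2\|_2\le\|\dot u_2\|_2+\|u_2\|_4\|\nabla u_2\|_4\lesssim t^{-1/2}A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L.~Ambrosio and G.~Crippa, Continuity equations and ODE flows with non-smooth velocity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1191--1244.

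\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CSV} T.~Crin-Barat, S.~\v{S}kondri\'c and A.~Violini, Relative energy method for weak--strong uniqueness of the inhomogeneous Navier--Stokes equations far from vacuum, \emph{J. Evol. Equ.} 25 (2025).

\bibitem{CDL} G.~Crippa and C.~De~Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{DFP} R.~Danchin, F.~Fanelli and M.~Paicu, A well-posedness result for viscous compressible fluids with only bounded density, \emph{Anal. PDE} 13 (2020), 275--316.

\bibitem{DM} R.~Danchin and P.~B.~Mucha, Compressible Navier--Stokes equations with ripped density, \emph{Comm. Pure Appl. Math.} 76 (2023), 3437--3492.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

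\bibitem{FJN} E.~Feireisl, B.~J.~Jin and A.~Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.

\bibitem{FNP} E.~Feireisl, A.~Novotn\'y and H.~Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{Germain} P.~Germain, Weak-strong uniqueness for the isentropic compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 13 (2011), 137--146.

\bibitem{HSWZ} T.~Hao, F.~Shao, D.~Wei and Z.~Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{Haspot} B.~Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 427--460.

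\bibitem{Hoff95} D.~Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{Hoff06} D.~Hoff, Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow, \emph{SIAM J. Math. Anal.} 37 (2006), 1742--1760.

\bibitem{LZ} X.~Liao and S.~M.~Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, \emph{Rev. Mat. Iberoam.} 41 (2025), 2167--2214.

\bibitem{Lions} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Loeper} G.~Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{PV} L.~Pescatore and A.~Violini, Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities, arXiv:2610.18178 (2026).

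\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
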